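\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,mathtools,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ls}{\mathrm L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\bS}{\mathbb S}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\bd}{\bar d}
\DeclareMathOperator{\Tr}{Tr}
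\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\allowdisplaybreaks[1]

\title{Classification of singular solutions for space-time\\ fractional equations with absorption in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study all non-negative solutions of $\partial_t^\alpha u+(-\Delta)^su+u^p=0$, $0<\alpha<1$, $0<s\le1$, in a smooth bounded domain, with zero initial and exterior data and no condition on the lateral boundary. Assume $p>2$ if $s=1$, and $p>1+2s$ if $s<1$. We prove that every solution is an increasing limit of solutions with measure boundary data. We also prove that the boundary trace is an order isomorphism from the set of solutions onto an explicit class of Borel measures. The exponent $2$ is sharp, and it is created by the memory. For $s=1$ and $p\le2$, blow-up on an open part of the boundary persists for all later times. For $s=1$ and $1+\alpha\le p\le2$, there is a non-trivial solution whose trace is zero.
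\end{abstract}

\section{Introduction}

The subject of this paper is a diffusion problem with memory and absorption, whose solutions may be arbitrarily singular at the boundary. Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain, and let $0<\alpha<1$, $0<s\le1$, $p>1$. We write $\Ls=(-\Delta)^s$ for the restricted fractional Laplacian if $s<1$, and for $-\Delta$ if $s=1$. Consider
\begin{equation}\tag{P}\label{P}
\begin{dcases}
\partial_t^\alpha u+\Ls u+u^p=0,\quad u\ge0, & (t,x)\in Q:=(0,\infty)\times\Omega,\\
u(t,x)=0, & x\notin\overline\Omega,\ t>0,\\
u(0,x)=0, & x\in\Omega.
\end{dcases}
\end{equation}
Nothing is prescribed on the lateral boundary $\Sigma:=[0,\infty)\times\partial\Omega$. Since the initial datum vanishes, the Caputo and Riemann--Liouville derivatives coincide. After extending $u$ by zero to negative times, both are given by
\[
\partial_t^\alpha u(t)=c_\alpha\int_0^\infty\frac{u(t)-u(t-\tau)}{\tau^{1+\alpha}}\diff\tau,\qquad c_\alpha=\frac{\alpha}{\Gamma(1-\alpha)}.
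\]

For the linear equation, Chan, G\'omez-Castro and V\'azquez \cite{CGV} showed that one can prescribe an integrable boundary value for $u/u^\star$, where $u^\star\asymp\dist(x,\partial\Omega)^{s-1}$. Their work continues the elliptic and parabolic theories of \cite{AGV,CGV1}. Absorption changes the nature of the question: some measures are no longer allowed as data, while infinite data become possible. One would like to know exactly which boundary data occur, and whether they determine the solution.

\bigskip

For $-\Delta u+u^p=0$ this is a classical problem. Dynkin and Kuznetsov \cite{DK} introduced the fine trace, and Marcus and V\'eron \cite{MV} its analytic counterpart. These traces determine the \emph{$\sigma$-moderate} solutions, that is, the increasing limits of solutions with measure data. That every solution is $\sigma$-moderate was proved by Mselati \cite{Ms} for $p=2$, by Dynkin \cite{Dy} for $p\le2$, and by Marcus \cite{Ma} in general. Gkikas and V\'eron \cite{GV} treated initial traces for the heat equation with absorption. For $(-\Delta)^su+u^p=0$, Chen, Felmer and Quaas \cite{CFQ} studied solutions with a given blow-up rate, and Nguyen and V\'eron \cite{NV} studied measure data and isolated boundary singularities. We know of no published trace theory for a nonlinear equation with memory. One obstacle is that the local Harnack inequality, on which \cite{Ma} relies, fails for time-fractional equations \cite{DKSZ}.

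\bigskip

Our aim is to build this theory for \eqref{P}. Theorem~\ref{thm:KO} is a universal bound. The main results are Theorem~\ref{thm:sigma}, which shows that all solutions are $\sigma$-moderate, and Theorem~\ref{thm:trace}, which puts them in bijection with their traces. Theorem~\ref{thm:memory} shows that, for the Laplacian, memory destroys both conclusions just below the range of these theorems, although the elliptic classification holds for every $p>1$.

\section{Main results, plan of the paper, and relation to earlier work}

Functions on $Q$ are extended by zero to $\R^{1+d}$. They are assumed locally integrable in $[0,\infty)\times\Omega$ and, if $s<1$, integrable on each $(0,T)\times\Omega$. Put $\cL=\partial_t^\alpha+\Ls$, and let $\cL^*$ be its formal adjoint. The inequality $\cL y\le f$ means that $\int y\,\cL^*\phi\le\int f\phi$ for all $0\le\phi\in C_c^\infty(\R\times\Omega)$. A \emph{solution} of \eqref{P} is a function $u\ge0$ such that $u^p$ is locally integrable in $[0,\infty)\times\Omega$ and $\cL u+u^p=0$.

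We fix a smooth positive function $\delta$ on $\Omega$, with $|\nabla\delta|\le1$, that equals $\dist(\cdot,\partial\Omega)$ near $\partial\Omega$. We set
\[
\beta=\frac{2s}{p-1},\qquad \kappa=\begin{cases}1,&s=1,\\0,&s<1,\end{cases}\qquad p'=\frac p{p-1}.
\]

\begin{hypothesis}[Strength of the absorption]
\begin{equation}\tag{H}\label{H}
\beta<1+\kappa,\qquad\text{that is,}\quad p>2\ \text{ if }s=1,\qquad p>1+2s\ \text{ if }s<1.
\end{equation}
\end{hypothesis}

\begin{theorem}\label{thm:KO}
Assume \eqref{H}, or $s=1$. There is $K$ such that every solution satisfies $u\le K\delta^{-\beta}$. If $s=1$, then also $u^{p-1}\le(\beta(\beta+1)+\eps)\delta^{-2}+C_\eps$ for every $\eps>0$, with $C_\eps$ independent of $u$.
\end{theorem}

We recall the linear solution operators. Let $\bS(\sigma,x,y)$ be the Dirichlet heat kernel of $\Ls$. Let $\pi_\sigma$ be the probability density on $(0,\infty)$ with Laplace transform $e^{-\sigma\lambda^\alpha}$, extended by zero. Write $z=(t,x)$, and let $\cP_\sigma$ be the semigroup with kernel $\pi_\sigma(t-t')\bS(\sigma,x,x')$. With $D_s\phi=\lim\phi/\delta^s$ on $\partial\Omega$, define
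\[
\cG f=\int_0^\infty\cP_\sigma f\diff\sigma,\qquad
\cM\mu(t,x)=\int_\Sigma\int_0^\infty\pi_\sigma(t-t')\,D_s\bS(\sigma,x,\zeta)\diff\sigma\diff\mu(t',\zeta).
\]
In the notation of \cite{CGV}, these are $\mathcal H[0,f,0]$ and $\mathcal H[0,0,\mu]$. All measures below are non-negative.

Let $(\lambda_1,\varphi_1)$ be the first eigenpair of $\Ls$, so that $\varphi_1\asymp\delta^s$. We use the weights
\[
\psi=e^{-t}\varphi_1\ \text{ on }Q,\qquad \psi^\star=e^{-t}D_s\varphi_1\asymp e^{-t}\ \text{ on }\Sigma .
\]
Then $\cL^*\psi=\lambda_*\psi$ with $\lambda_*=1+\lambda_1$. For a measure $\mu$ on $\Sigma$ put
\[
\|\mu\|=\int_\Sigma\psi^\star\diff\mu=\lambda_*\int_Q(\cM\mu)\psi,\qquad \cE(\mu)=\int_Q(\cM\mu)^p\psi .
\]
We call $\mu$ \emph{admissible} if $\cE(\mu)<\infty$. In that case there is a unique solution $u_\mu$ with $u_\mu+\cG[u_\mu^p]=\cM\mu$ (Lemma~\ref{lem:exist}). A solution is \emph{moderate} if it lies below some $\cM\mu$ with $\|\mu\|<\infty$.

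Boundary values are measured through the layer averages
\[
N_r(y)=r^{-s}\int_{\{\delta<r\}}y\,e^{-t}\diff z .
\]

\begin{definition}
For a solution $u$, let $\cA(u)$ be the set of admissible $\mu$ such that $N_r\big((\cM\mu-u)_+\big)\to0$ as $r\to0$. The \emph{trace} of $u$ is the Borel measure
\[
\Tr u\,(E)=\sup_{\mu\in\cA(u)}\mu(E)\in[0,\infty].
\]
\end{definition}

This is a measure because $\cA(u)$ is directed (Lemma~\ref{lem:min}). It depends only on the values of $u$ near $\Sigma$.

\begin{theorem}\label{thm:sigma}
Assume \eqref{H}. For every solution $u$ there is an increasing sequence $\mu_n\in\cA(u)$ such that $u_{\mu_n}\uparrow u$.
\end{theorem}

To describe the possible traces, define for Borel sets $E\subset\Sigma$
\[
\Cp(E)=\sup\{\|\mu\|:\ \mu\text{ is concentrated on }E,\ \cE(\mu)\le\|\mu\|<\infty\}.
\]
We call $E$ \emph{polar} if $\Cp(E)=0$; equivalently, no admissible measure charges $E$. A Borel set $O$ is \emph{quasi-open} if there are open sets $G$ of arbitrarily small capacity such that $O\cup G$ is open.

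\begin{definition}
A \emph{generalised datum} is a Borel measure $\fm$ on $\Sigma$ with two properties.
\begin{enumerate}[\rm (T1)]
\item It vanishes on polar sets.
\item There are quasi-open sets $O_1,O_2,\dots$ of finite measure such that $\fm(E)=\infty$ for every non-polar Borel set $E\subset\Sigma\setminus\bigcup_jO_j$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:trace}
Assume \eqref{H}.
\begin{enumerate}[\rm i)]
\item The map $u\mapsto\Tr u$ is a bijection from the solutions of \eqref{P} onto the generalised data. Moreover, $u\le\tilde u$ if and only if $\Tr u\le\Tr\tilde u$.
\item For a Borel set $E\subset\Sigma$, the function $U_E=\sup\{u_\mu:\mu\text{ admissible, concentrated on }E\}$ is a solution, and $\int_QU_E\,\psi\asymp\Cp(E)$.
\item A closed set $F\subset\Sigma$ is polar if and only if $u=0$ is the only solution whose trace is concentrated on $F$.
\end{enumerate}
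\end{theorem}

For the Laplacian, \eqref{H} cannot be relaxed.

\begin{theorem}\label{thm:memory}
Let $s=1$ and $1<p\le2$.
\begin{enumerate}[\rm i)]
\item Let $0\le t_1<t_2$, and let $O\subset\partial\Omega$ be open. If a solution tends to $+\infty$ at every point of $(t_1,t_2)\times O$, then it does so at every point of $(t_1,\infty)\times O$.
\item If $p\ge1+\alpha$, there is a solution $u\not\equiv0$, with $u\psi\in L^1(Q)$, that lies above no non-trivial moderate solution. In particular, $\Tr u=0$ and $u$ is not $\sigma$-moderate.
\end{enumerate}
\end{theorem}

By contrast, when $p>2$ the solution $U_{[t_1,t_2]\times\overline O}$ blows up on $(t_1,t_2)\times O$ and has zero trace after time $t_2$.

Section~\ref{sec:linear} collects linear tools. Section~\ref{sec:nonlinear} proves Theorem~\ref{thm:KO} and treats admissible data. Section~\ref{sec:hardy} contains the central estimates. The other three theorems are proved in Sections~\ref{sec:sigma}--\ref{sec:memory}.

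\paragraph{A comment on the method}
From Marcus \cite{Ma} we take the idea of viewing a solution as a solution of a Schr\"odinger equation with a Hardy-type potential, and of extracting a boundary measure from that equation. The Martin theory used there is not available here. In its place we prove two estimates, Lemmas~\ref{lem:theta} and \ref{lem:flux}. For $s=1$ they rely on the sharp constant in Theorem~\ref{thm:KO}, and this is how $p>2$ enters. The choice of an optimal scale in the first follows Fabes, Safonov and Yuan \cite{FSY}. The second is inspired by the boundary Harnack argument of Bogdan, Kumagai and Kwa\'snicki \cite{BKK}. The summation over boxes is a weighted form of Wolff's inequality \cite{HW}.

We do not classify the solutions when \eqref{H} fails, and we do not treat non-zero initial data or the other operators of \cite{CGV}.

\section{The linear problem}\label{sec:linear}

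The kernel bounds that we use are listed in Appendix~\ref{app}. A \emph{potential} is a function $\cG\nu$, where $\nu$ is a measure on $[0,\infty)\times\Omega$ with $\int\psi\diff\nu<\infty$.

The semigroup $\cP_\sigma$ is that of the process $(t-T_\sigma,X_\sigma)$, killed on leaving $Q$. Here $T$ is the $\alpha$-stable subordinator and $X$ is an independent process with generator $-\Ls$. For locally integrable $W\ge0$, let $\cP^W_\sigma$ be the Feynman--Kac semigroup and $\cG_W=\int_0^\infty\cP^W_\sigma\diff\sigma$. A star denotes the adjoint, which corresponds to $(t+T_\sigma,X_\sigma)$. We use three standard facts. These operators decrease when $W$ increases. They satisfy
\[
\cG=\cG_W+\cG W\cG_W=\cG_W+\cG_WW\cG .
\]
Finally, the \emph{domination principle} holds: if $f_1,f_2\ge0$ and $\cG_W^*f_1\le\cG_W^*f_2$ on $\{f_1>0\}$, then the inequality holds everywhere.

\subsection{Comparison}

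\begin{lemma}\label{lem:basic}
\begin{enumerate}[\rm i)]
\item If $\cL y\le f$, then $\cL y_+\le\one_{\{y>0\}}f$.
\item $N_r(\cM\mu)\le C\|\mu\|$, and $N_r(y)\to0$ for every potential $y$.
\item If $0\le y\in L^1(Q,e^{-t})$, $\cL y\le0$ and $N_r(y)\to0$, then $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) is Kato's inequality. To prove it, mollify $y$, use $\cL j(y)\le j'(y)\cL y$ for smooth convex $j$, and let $j$ tend to the positive part. Part ii) follows by duality and dominated convergence from
\begin{equation}\label{layer}
\cG^*[r^{-s}e^{-t}\one_{\{\delta<r\}}]\le C\psi\min(1,r/\delta),
\end{equation}
which is a consequence of \eqref{green}.

For iii), the function $\hat y=\int ye^{-t}\diff t$ satisfies $\Ls\hat y\le-\hat y\le0$. Test with $\phi=\varphi_1\eta(\delta/r)$, where $0\le\eta\le1$ is smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Since $|D^k\phi|\le C\max(r,\delta)^{s-k}$, we have $|\Ls\phi|\le Cr^{-s}$. Also $\Ls\phi\ge\lambda_1\varphi_1$ on $\{\delta>2r\}$. Hence $\int_{\{\delta>2r\}}\hat y\varphi_1\le CN_{2r}(y)\to0$.
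\end{proof}

\begin{lemma}\label{lem:super}
Let $W\ge0$ be locally bounded in $[0,\infty)\times\Omega$, let $Y\ge0$, and let $(\cL+W)Y\ge f\ge0$. Then $Y\ge\cG_Wf$. If also $Y\in L^1(\psi)$, there are $f_n\ge0$ such that $\cG_Wf_n\le Y$ and $\cG_Wf_n\to Y$ in $L^1(\psi)$.
\end{lemma}

\begin{proof}
By monotone convergence we may take $f$ bounded with compact support. Then $(\cG_Wf-Y)_+$ is a subsolution lying below a potential, so it vanishes by Lemma~\ref{lem:basic}.

Let $\chi_n=n\one_{\{\delta>1/n,\,t<n\}}$ and $Y_n=\cG_{W+\chi_n}[\chi_nY]$. By the first part $Y_n\le Y$, and $Y_n=\cG_Wf_n$ with $f_n=\chi_n(Y-Y_n)\ge0$. We have $\int f_n\,\cG_W^*\psi\le\int Y\psi$ and $\cG_W^*\psi>0$. So $Y_n\to Y$ locally in measure, and therefore in $L^1(\psi)$.
\end{proof}

\subsection{Boundary measures}

Let $\phi$ be bounded and vanish for large $t$. Then $\cG^*\phi/\psi$ extends continuously to $\overline Q$, with boundary value $\cM^*\phi/\psi^\star$. This follows from the continuity of $\bS(\sigma,x,\cdot)/\delta^s$ and the bound $\int\bS(\sigma,x,y)\diff x\le C\sigma^{-1/2}e^{-\lambda_1\sigma}\delta(y)^s$.

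Let $\eta\in C_c^\infty(\R^{1+d})$. If $s=1$, assume that its normal derivative vanishes on $\Sigma$. Then $\Phi=\eta\varphi_1$ satisfies $|\cL^*\Phi|\le C\delta^\kappa$; for $s<1$ this uses $\varphi_1\in C^s(\R^d)$. Dynkin's formula gives $\Phi=\cG^*\cL^*\Phi$, and so
\begin{equation}\label{test}
\int_Q(\cM\mu)\,\cL^*\Phi=\int_\Sigma\eta\,D_s\varphi_1\diff\mu .
\end{equation}
In particular, $\cM$ is injective.

\begin{lemma}\label{lem:riesz}
\begin{enumerate}[\rm i)]
\item If $0\le Y\in L^1(\psi)$ and $\cL Y=\nu\ge0$, then $Y=\cG\nu+\cM\mu$, where $\cG\nu$ is a potential and $\|\mu\|<\infty$.
\item If $\|\mu\|,\|\mu'\|<\infty$ and $\cM\mu-\cM\mu'$ lies below a potential, then $\mu\le\mu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $f_n$ from Lemma~\ref{lem:super} with $W=0$. The measures $f_n\psi\diff z$ have bounded mass. Along a subsequence they converge vaguely on $\overline Q$ to $\psi\nu'+\psi^\star\mu$, where $\nu'$ is the part off $\Sigma$. Testing with $\cG^*\phi/\psi$ gives $Y=\cG\nu'+\cM\mu$, and applying $\cL$ gives $\nu'=\nu$.

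In ii), $(\cM\mu-\cM\mu')_+=0$ by Lemma~\ref{lem:basic}. By i), $\cM\mu'-\cM\mu=\cM\mu''$ for some $\mu''\ge0$, and $\cM$ is injective.
\end{proof}

\subsection{Boxes}

Put $\ell(r)=r^{2s/\alpha}$, $\bd=d+2s/\alpha$, and $\varrho(z,z')=\max(|x-x'|,|t-t'|^{\alpha/2s})$. For $\xi=(t_0,\zeta)\in\Sigma$ and $r\le r_1$ small, let
\[
\sB_r(\xi)=\{z\in\overline Q:\varrho(z,\xi)<r\},\qquad
\sD_r(\xi)=\big(t_0+2\ell(Ar),\,t_0+3\ell(Ar)\big)\times B(\zeta+r\mathbf n_\zeta,r/2).
\]
Here $\mathbf n$ is the inner normal, and $A\ge2$ is the geometric constant of Lemma~\ref{lem:flux}. Both boxes have volume $\asymp r^{\bd}$.

For each $r=2^{-j}r_1$, cover $\Sigma$ with bounded overlap by boxes $\sB_r(\xi)$. We index all these boxes by $I$, with radius $r_I$ and centre $\xi_I=(t_I,\zeta_I)$. The interior boxes $\sD_I$ then have bounded overlap. For a measure $\mu$ on $\Sigma$ put $b_I=r_I^{s-\bd}\mu(\sB_I)$. The bounds of Appendix~\ref{app} give
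\begin{equation}\label{Mlower}
\cM\mu\ge c\,b_I\quad\text{on }\sD_I .
\end{equation}
Splitting the $\sigma$-integral dyadically, they also give
\begin{equation}\label{Mupper}
\begin{gathered}
\cM\mu\le C\sum_Ib_I\,\phi_I\,(1\wedge\delta/r_I)^s,\\
\phi_I(z)=\one_{\{t>t_I-\ell(r_I)\}}\Big(1+\frac{|t-t_I|}{\ell(r_I)}\Big)^{-1-\alpha}\Big(1+\frac{|x-\zeta_I|}{r_I}\Big)^{-d-2s-\kappa}.
\end{gathered}
\end{equation}
The range $\sigma>r_1^{2s}$ is absorbed in the terms with $r_I=r_1$.

\section{The nonlinear problem with measure data}\label{sec:nonlinear}

\subsection{The universal bound. Proof of Theorem \ref{thm:KO}}

\noindent\textbf{Case $s=1$.}
Let $K^{p-1}>\beta(\beta+1)$. For $C$ large and all small $r$, the function $B=K(\delta-r)^{-\beta}+C$ satisfies $\Delta B\le B^p$ in $\{\delta>r\}$. By Jensen's inequality, a mollification $\tilde u$ of $u$ is a smooth subsolution in $\{\delta\ge r\}$. At a positive maximum of $\tilde u-B$ over $\{t\le T\}$ we would have $\partial_t^\alpha\tilde u\ge0$ and $-\Delta\tilde u+\tilde u^p>0$, which is impossible. So $u\le B$, and we let $r\to0$. With a larger $K$, the same proof gives $u\le K\delta^{-\beta}$ whenever $\cL u+u^p\le C\delta^{-\beta-2}$.

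\medskip\noindent\textbf{Case $s<1$.}
Let $\phi$ vanish outside $\Omega$ and satisfy $|D^k\phi|\le\delta^{b-k}$ for $k\le2$. Splitting the integral for $\Ls\phi(x)$ at distance $\delta(x)/2$ gives
\begin{equation}\label{powers}
|\Ls\phi|\le C\delta^{b-2s}\ \text{ if }-1<b<2s,\qquad|\Ls\phi|\le C\ \text{ if }2s<b<2 .
\end{equation}
Up to a constant, this applies uniformly in $r$ to the test functions $\delta^b\eta(\delta/r)$.

Let $\chi(t)\ge0$ be smooth, non-increasing on $[0,\infty)$ and compactly supported, and write $\bar y=\int y\chi\diff t$. The adjoint of $\partial_t^\alpha$ applied to $\chi$ is non-negative for $t\ge0$. Hence $\Ls\bar u+c\bar u^p\le0$. Testing with an exponent $b\in(2s,\min(2,p-1))$ gives $\int\bar u^p\delta^b\le C\int\bar u<\infty$. Fix $a\in(0,2s)$ with $ap+b<p-1$. Then $\int\bar u\,\delta^{-a}<\infty$ by H\"older's inequality.

For $K$ large, $B=K\delta^{-\beta}\one_{\{t>0\}}$ is a supersolution, by \eqref{powers}. Kato's inequality for $y=(u-B)_+$ then gives $\Ls\bar y+pK^{p-1}\delta^{-2s}\bar y\le0$. Testing with the exponent $2s-a$ yields
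\[
pK^{p-1}\int\bar y\,\delta^{-a}\le C\int\bar y\,\delta^{-a}<\infty,
\]
with $C$ independent of $K$ and $u$. So $y=0$ for $K$ large. \qed

\medskip
Under \eqref{H}, all solutions are therefore dominated by one function in $L^1(Q,e^{-t}\delta^\kappa)\subset L^1(\psi)$. The essential supremum of a directed family of solutions is thus a solution, and it is the limit of an increasing sequence from the family.

\subsection{Admissible data}

This subsection is valid for all $p>1$.

\begin{lemma}\label{lem:exist}
Let $\mu$ be admissible, let $f\ge0$ be bounded with compact support, and put $H=\cM\mu+\cG f$. There is a unique $u=u[f,\mu]\ge0$ with $u+\cG[u^p]=H$. It has two further properties.
\begin{enumerate}[\rm i)]
\item If $y\ge0$, $\cL y+y^p\ge f$ and $N_r((\cM\mu-y)_+)\to0$, then $u\le y$.
\item If $W\ge u^{p-1}$, then $u\ge H-\cG_W[WH]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=pH^{p-1}$. By Lemma~\ref{lem:super}, $H$ is a limit of potentials, so $\cG_W[WH]\le H$ by the resolvent identity and Fatou's lemma. The map $e\mapsto(H-e)^p+We$ is non-decreasing on $[0,H]$. Hence the iteration $e_0=0$, $e_{n+1}=\cG_W[(H-e_n)^p+We_n]$ increases to some $e\le H$. The resolvent identity gives $e=\cG[(H-e)^p]$, and we take $u=H-e$.

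For i), apply Lemma~\ref{lem:basic} to $(u-y)_+$. This also proves uniqueness. For ii), note that
\[
H-u=\cG[u^p]=\cG_W[u^p+W(H-u)]\le\cG_W[WH].\qedhere
\]
\end{proof}

Write $u_\mu=u[0,\mu]$. By i), the map $\mu\mapsto u_\mu$ is monotone and subadditive. For every solution $u$ and admissible $\mu$,
\begin{equation}\label{mass}
\mu\in\cA(u)\iff u_\mu\le u,\qquad\qquad \|\mu\|=\lambda_*\int u_\mu\psi+\int u_\mu^p\psi .
\end{equation}

\begin{lemma}\label{lem:min}
Let $u$ be a solution, let $\mu$ be admissible, and put $y=\min(u,\cM\mu)$. There is a largest measure $\mu^u\in\cA(u)$ with $\mu^u\le\mu$. The function $y-u_{\mu^u}$ is non-negative and lies below a potential. Moreover, $\cA(u)$ is closed under finite maxima.
\end{lemma}

\begin{proof}
Kato's inequality gives $\cL y+y^p\ge0$. By Lemma~\ref{lem:riesz}, $y+\cG[y^p]=\cG\nu+\cM\mu^u$ for some $\mu^u\le\mu$. Lemma~\ref{lem:exist} gives $u_{\mu^u}\le y$, and $y-u_{\mu^u}\le\cG\nu+\cG[u_{\mu^u}^p]$.

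If $\mu'\in\cA(u)$ and $\mu'\le\mu$, then $u_{\mu'}\le y$, so $\mu'\le\mu^u$ by Lemma~\ref{lem:riesz}. Taking $\mu=\mu_1+\mu_2$ with $\mu_i\in\cA(u)$ shows that $\mu_1\vee\mu_2\le\mu^u$, and hence $\mu_1\vee\mu_2\in\cA(u)$.
\end{proof}

\section{The linear problem with a Hardy potential}\label{sec:hardy}

Assume \eqref{H}. We consider Borel potentials satisfying
\begin{equation}\tag{W}\label{W}
0\le W\le\Lambda_0\delta^{-2s}+C_0 .
\end{equation}
We fix $\eps_0\in(0,\min(1,p-1)]$, $C_0$, $\Lambda>\Lambda_0$, $q$ and $\omega$ with the following properties. The potential $(1+\eps_0)u^{p-1}$ satisfies \eqref{W} for every solution $u$. The bound \eqref{lower} holds for the pair $(\Lambda,q)$. Finally,
\begin{equation}\label{exps}
0\le q-s<\omega<s+\kappa,\qquad p(\omega-s)<1+s .
\end{equation}
For $s<1$ this is possible because Lemma~\ref{lem:kernel} gives $q<2s$ for every $\Lambda$. For $s=1$, Theorem~\ref{thm:KO} allows $\Lambda$ arbitrarily close to $\beta(\beta+1)$, and hence $\omega$ arbitrarily close to $\beta$. The two conditions $\beta<2$ and $p(\beta-1)<2$ are both equivalent to $p>2$.

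Constants in this section do not depend on $W$. Define
\[
g=\lambda_*\cG_W^*\psi,\qquad\theta=g/\psi .
\]
Then $\theta\le1$. Integrating \eqref{lower} over $\sigma\in(1,2)$ gives $\theta\ge c\,\delta^{q-s}$.

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:theta}
For all $z_0,z\in Q$,
\[
\theta(z)\le C\Big(1+\frac{\varrho(z,z_0)}{\delta(x_0)}\Big)^\omega\theta(z_0).
\]
\end{lemma}

\begin{proof}
Let $\delta_0=\delta(x_0)$ and $F(R)=\sup\{\theta(z):\varrho(z,z_0)\le R\}\le1$. Choose $R\ge\delta_0$ at which $F(R)R^{-\omega}$ is at least half of its supremum over $[\delta_0,\infty)$. It suffices to show that
\begin{equation}\label{goal}
F(R)\le C(R/\delta_0)^\omega\theta(z_0).
\end{equation}
If $R\ge R_1$, for any fixed $R_1>0$, this follows from $\theta(z_0)\ge c\delta_0^{\omega}$. So let $R<R_1$. By the choice of $R$,
\begin{equation}\label{growth}
F(R')\le2(R'/R)^\omega F(R)\quad\text{for }R'\ge R.
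\end{equation}
Taking $R'=\operatorname{diam}\Omega$ shows that $F(R)\ge cR^\omega$.

Let $\sigma=r^{2s}=MR^{2s}\le1$, with $M$ large. We have $g\le\cP_\sigma^*g+\lambda_*\sigma\psi$. Dividing by $\psi$ and using \eqref{upper},
\begin{equation}\label{mean}
\theta(z)\le\lambda_*\sigma+C\int\pi_\sigma(t'-t)\,r^{-d}\Big(1+\frac{|x-x'|}{r}\Big)^{-d-s-\kappa}\theta(z')\diff z'.
\end{equation}
The kernel has finite moments in $\varrho$ of every order below $s+\kappa$, and in particular of order $\omega$. For $z$ with $\varrho(z,z_0)\le R$, we estimate three parts of the right-hand side using \eqref{growth}.

\begin{itemize}
\item The Laplace transform of $\pi_\sigma$ gives $\int_0^{2\ell(R)}\pi_\sigma\le e^{2-M}$. So the region $t'-t\le2\ell(R)$ contributes at most $Ce^{-M}M^{\omega/2s}F(R)$. Fix $M$ so that this is at most $F(R)/6$.
\item The region where $\varrho(z',z_0)>LR$ or $\delta(x')<R/L$ contributes at most $F(R)/6$, once $L$ is large. Fix such an $L$.
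\item Since $\omega<2s$, we have $\lambda_*\sigma\le CMR^{2s-\omega}F(R)\le F(R)/6$ if $R_1$ is small.
\end{itemize}

What remains is contained in
\[
\mathcal D=\{t'>t_0+\ell(R),\ \varrho(z',z_0)\le LR,\ \delta(x')\ge R/L\}.
\]
Taking the supremum over $z$ in \eqref{mean} therefore gives $F(R)\le CR^{-\bd}\int_{\mathcal D}\theta$. On the other hand, \eqref{lower} gives
\[
g(z_0)\ge\cP^{W*}_{R^{2s}}g(z_0)\ge c(\delta_0/R)^qR^{-\bd}\int_{\mathcal D}g .
\]
As $\psi\asymp e^{-t_0}R^s$ on $\mathcal D$, we obtain $\theta(z_0)\ge c(\delta_0/R)^{q-s}F(R)$. This proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{lem:flux}
There is a constant $A\ge2$ such that, for $\xi=(t_0,\zeta)\in\Sigma$, $r\le r_1$ and $z_0\in\sD_r(\xi)$,
\[
g\le C\,\theta(z_0)\,e^{-t_0}r^{-s}\,\cG_W^*\big[(\delta/r)^\kappa\one_{\sB_{Ar}(\xi)}\big]\qquad\text{in }\sB_r(\xi)\cap Q .
\]
\end{lemma}

\begin{proof}
Write $R(z)=1+\varrho(z,\xi)/r$, and let
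\[
\Xi=\psi R^\omega\ \text{ if }s=1,\qquad \Xi=e^{-t}r^sR^{\omega+s}\ \text{ if }s<1 .
\]
In both cases $\psi R^\omega\le C\Xi$ in $Q$, and $\Xi\le Ce^{-t_0}r^s(\delta/r)^\kappa$ in $\sB_{Ar}(\xi)$.

\medskip\noindent\textbf{Step 1: A barrier.}
We construct $\Phi\ge0$ such that
\begin{equation}\label{barrier}
\Phi=0\ \text{ in }\sB_r(\xi),\qquad\Phi\ge c\,\Xi\ \text{ in }Q\setminus\sB_{Ar}(\xi),\qquad|\cL^*\Phi|\le Cr^{-2s}\Xi\ \text{ in }Q .
\end{equation}
For $e>0$, let $H_e\ge0$ be smooth and non-decreasing, with $H_e=0$ on $[0,1]$ and $H_e(a)=a^e$ for $a\ge2$.

If $s<1$, define on all of $\R^{1+d}$
\[
\Phi=e^{-t}r^s\big[H_{\omega+s}(|t-t_0|^{\alpha/2s}/r)+H_{\omega+s}(|x-\zeta|/r)\big].
\]
The bound on $\cL^*\Phi$ follows by scaling. The tails in $t$ and in $x$ converge because $\omega+s<2s$.

If $s=1$, let $\Pi$ be the projection onto $\partial\Omega$. Put $n=\delta^2+\chi|\Pi(x)-\zeta|^2$, where $\chi$ is a cut-off equal to $1$ near $\partial\Omega$. Then $n\asymp|x-\zeta|^2$, $|\nabla n|^2\le Cn$ and $|D^2n|\le C$. Also $|\nabla\varphi_1\cdot\nabla n|\le C\delta$, because near $\partial\Omega$ we have $\nabla\delta\cdot\nabla n=2\delta$ and the tangential gradient of $\varphi_1$ is $O(\delta)$. With $C_1$ such that $n\le C_1|x-\zeta|^2$, take
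\[
\Phi=\psi\big[H_\omega(|t-t_0|^{\alpha/2}/r)+H_{\omega/2}(n/C_1r^2)\big].
\]
The properties of $n$ bound the spatial part of $\cL^*\Phi$. The tail in $t$ converges because $\omega<2$. In both cases \eqref{barrier} holds with $A$ depending only on $\Omega$.

\medskip\noindent\textbf{Step 2: Localisation.}
Let $\lambda=Mr^{-2s}$, with $M$ so large that \eqref{barrier} gives
\[
(\cL^*+\lambda)\Phi\ge\lambda\big(c\,\Xi-C\,\Xi\one_{\sB_{Ar}(\xi)}\big).
\]
Since $\Phi\ge0$ and $W\ge0$, Dynkin's formula gives $\cG^*_{W+\lambda}[(\cL^*+\lambda)\Phi]\le\Phi$. Hence
\[
\cG_{W+\lambda}^*\Xi\le C\,\cG_W^*[\Xi\one_{\sB_{Ar}(\xi)}]\qquad\text{in }\sB_r(\xi)\cap Q .
\]
Now $g=\cG^*_{W+\lambda}[\lambda g+\lambda_*\psi]$. By Lemma~\ref{lem:theta} and $\theta(z_0)\ge cr^{2s}$, we have $\lambda g+\lambda_*\psi\le C\lambda\theta(z_0)\Xi$. The lemma follows.
\end{proof}

\subsection{Integral estimates}

\begin{lemma}\label{lem:integral}
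Let $0\le v\in L^1(\psi)$ satisfy $(\cL+W)v\ge0$. Then, for $0<a<1$ and every box $I$,
\begin{gather}
\label{weak}
\int_{\{\theta>a\}}Wv\,\psi\le\frac{\lambda_*}{a}\int_Qv\,\psi,\\
\label{carleson}
\int_{\sB_{Ar_I}(\xi_I)}(\delta/r_I)^\kappa\,v\le Cr_I^{\bd}\,\essinf_{\sD_I}v .
\end{gather}
\end{lemma}

\begin{proof}
Since $\psi=\cG_W^*[(\lambda_*+W)\psi]$, on $\{\theta>a\}$ we have
\[
a\,\cG_W^*[W\psi\one_{\{\theta>a\}}]\le a\psi\le g .
\]
By domination, the left-hand side is at most $g$ everywhere. Integrate against the functions $f_n$ of Lemma~\ref{lem:super} and use Fatou's lemma. This proves \eqref{weak}.

Let $W_1=\Lambda\delta^{-2s}+C_0$. Then $(\cL+W_1)v\ge(\Lambda-\Lambda_0)\delta^{-2s}v$, so $v\ge c\,\cG_{W_1}[\delta^{-2s}v]$. By \eqref{lower}, on $\sD_I$ this is at least
\[
c\,r_I^{-\bd}\int_{\sB_{Ar_I}(\xi_I)}(\delta/r_I)^{q-2s}v .
\]
Since $q-2s<\kappa$, \eqref{carleson} follows.
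\end{proof}

\subsection{A boundary measure of finite energy}

\begin{proposition}\label{prop:measure}
Let $0\le v\le K\delta^{-\beta}$ satisfy $(\cL+W)v=0$ and $v^{p-1}\le W$. There is a measure $\mu$ on $\Sigma$ with $\|\mu\|=\lambda_*\int v\psi$ and $\cM\mu\le v+\cG[Wv]$, such that
\begin{gather}
\label{frostman}
b_I\le C\theta v\quad\text{a.e. on }\sD_I,\text{ for every }I,\\
\label{energy}
\int_{\{\theta\le a\}}(\cM\mu)^p\psi\le Ca^{p-1}\|\mu\|\qquad\text{for }0<a\le1 .
\end{gather}
In particular, $\cE(\mu)\le C\|\mu\|$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Construction.}
Take $v_n=\cG_Wf_n\le v$ from Lemma~\ref{lem:super}, and let $\nu_n=f_ng\diff z$. The mass of $\nu_n$ is $\lambda_*\int v_n\psi$, which tends to $\lambda_*\int v\psi$.

On $\{t>T\}$ we have $g=\lambda_*\cG_W^*[\psi\one_{\{t>T\}}]$. Hence $\nu_n(\{t>T\})\le\lambda_*\int_{\{t>T\}}v\psi$, and the sequence is tight in $\overline Q$. Also $f_n=(\cL+W)v_n\to0$ in distributions, and $f_n\ge0$. So a subsequence of $\nu_n$ converges to a measure $\psi^\star\mu$ on $\Sigma$, with $\|\mu\|=\lambda_*\int v\psi$.

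The function $\cM\mu$ is the weak limit of $\cG[\theta f_n]$, and
\[
\cG[\theta f_n]\le\cG f_n=v_n+\cG[Wv_n]\le v+\cG[Wv].
\]
By Lemma~\ref{lem:flux}, for every $z_0\in\sD_I$,
\[
\nu_n(\sB_I)\le C\theta(z_0)e^{-t_I}r_I^{-s}\int_{\sB_{Ar_I}(\xi_I)}(\delta/r_I)^\kappa v .
\]
The box $\sB_I$ is relatively open, so this bound passes to the limit. With \eqref{carleson} it gives \eqref{frostman}.

\medskip\noindent\textbf{Step 2: A pointwise bound.}
Let $e_I=\essinf_{\sD_I}\min(\theta,a)v$ and $R_I(z)=r_I+\varrho(z,\xi_I)\ge\delta(x)$. Suppose $\theta(z)\le a$. By Lemma~\ref{lem:theta}, at each $z'\in\sD_I$,
\[
\theta(z')\le C\big(R_I(z)/\delta(x)\big)^\omega\min(\theta(z'),a).
\]
Thus $b_I\le C(R_I(z)/\delta(x))^\omega e_I$. By \eqref{Mupper}, on $\{\theta\le a\}$,
\[
\cM\mu\le C\sum_Ik_Ie_I,\qquad k_I=\phi_I\,(R_I/r_I)^\omega\,(r_I/\delta)^\omega\,(1\wedge\delta/r_I)^s .
\]

\noindent\textbf{Step 3: Schur's test.}
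By \eqref{exps} there is $\eps$ with $(\omega-s)_+<\eps<\omega$ and $\omega+\eps(p-1)<1+2s$. For each $r$ we have $\sum_{r_I=r}\phi_I(R_I/r)^\omega\le C$, because $\omega<2s$. Summing over dyadic $r$,
\[
\sum_Ik_Ir_I^{-\eps}\le C\sum_{r\le\delta}r^{-\eps}(r/\delta)^\omega+C\sum_{r>\delta}r^{-\eps}(\delta/r)^{s-\omega}\le C\delta^{-\eps}.
\]
We also have
\[
\int_Qk_I\,(r_I/\delta)^{\eps(p-1)}\psi\le Ce^{-t_I}r_I^{\bd+s}.
\]
Indeed, where $\delta<r_I$ the integrand contains the power $(\delta/r_I)^{2s-\omega-\eps(p-1)}$, whose exponent exceeds $-1$. Where $\delta\ge r_I$, it is at most $Ce^{-t_I}r_I^s\phi_I(R_I/r_I)^{\max(s,\omega)}$, and $\max(s,\omega)<2s$. H\"older's inequality now gives
\begin{equation}\label{schur}
\int_Q\Big(\sum_Ik_Ie_I\Big)^p\psi\le C\sum_Ie^{-t_I}r_I^{\bd+s}e_I^p\le C\int_Q\min(\theta,a)^pv^p\psi .
\end{equation}
By \eqref{weak} and $v^{p-1}\le W$, the last integral equals
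\[
\int_0^apb^{p-1}\Big(\int_{\{\theta>b\}}v^p\psi\Big)\diff b\le p'a^{p-1}\|\mu\| .\qedhere
\]
\end{proof}

\begin{remark}
Using \eqref{Mlower}, \eqref{Mupper} and the first inequality of \eqref{schur} with $e_I=b_I$, we find that every measure satisfies
\[
\cE(\mu)\asymp\sum_Ie^{-t_I}\mu(\sB_I)^pr_I^{\bd+s-p(\bd-s)} .
\]
This makes the capacity explicit. Under \eqref{H} points are polar, so the problem is supercritical. The whole of $\Sigma$ is polar exactly when $(1-s)p\ge1+s$, and Theorem~\ref{thm:sigma} then says that $u=0$ is the only solution.
\end{remark}

\section{Approximation by measure data. Proof of Theorem \ref{thm:sigma}}\label{sec:sigma}

By Lemma~\ref{lem:min}, $w=\sup_{\mu\in\cA(u)}u_\mu$ is the limit of an increasing sequence $u_{\mu_n}$, with $\mu_n\in\cA(u)$ increasing. It is a solution, $w\le u$, and $\cA(w)=\cA(u)$. We suppose that $w\ne u$ and derive a contradiction.

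\medskip\noindent\textbf{Step 1: Choice of the potential.}
Let $\tau=w/u\in[0,1]$, with $\tau=0$ where $u=0$. Put
\[
W=(1+\eps_0\tau)u^{p-1},
\]
which satisfies \eqref{W}. Then $(\cL+W)(u-w)=-f_0$ and $(\cL+W)w=f_1$, where
\[
f_0=u^p\,\tau\big(1-\tau^{p-1}-\eps_0(1-\tau)\big),\qquad f_1=u^p\,\tau\big(1-\tau^{p-1}+\eps_0\tau\big).
\]
We have $0\le f_0\le f_1$ and $f_1\ge cw^p$. By Lemma~\ref{lem:super}, $\cG_Wf_1\le w$, and hence
\begin{equation}\label{finite}
\int f_0\,g+\int w^p\,\theta\,\psi<\infty .
\end{equation}
The function $v=u-w+\cG_Wf_0$ satisfies $(\cL+W)v=0$ and $u-w\le v\le u$. Proposition~\ref{prop:measure} provides an admissible measure $\mu\ne0$.

Put $h=\cM\mu$. For $k\ge1$ let
\[
y_k=\min(u,kh),\qquad\mu_k=(k\mu)^u,\qquad w_k=u_{\mu_k}.
\]
Since $\mu_k\in\cA(u)=\cA(w)$, we have $w_k\le\min(w,kh)$. By Lemma~\ref{lem:min}, $N_r(y_k-w_k)\to0$.

\medskip\noindent\textbf{Step 2: $\|\mu_k\|\ge ck$.}
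By \eqref{Mlower} and \eqref{frostman}, on $\sD_I$ we have $b_I\le C_1h$ and $b_I\le C_1\theta v$. Consider a point of $\sD_I$.

If $u\ge kb_I/C_1$ there, then $y_k\ge kb_I/C_1$. Otherwise $u<kh$, so $y_k=u$ and $u-w\le y_k-w_k$. In this case also $\theta>1/k$, because $b_I\le C_1\theta u$. In both cases
\[
b_I\le C_1\Big(\frac{y_k}{k}+(y_k-w_k)+\one_{\{\theta>1/k\}}\cG_Wf_0\Big)\quad\text{a.e. on }\sD_I .
\]
Multiply by $r^{-s}e^{-t}$, integrate over $\sD_I$, and sum over the boxes with $r_I=r$. We obtain
\begin{equation}\label{three}
c\|\mu\|\le k^{-1}N_{2r}(y_k)+N_{2r}(y_k-w_k)+N_{2r}\big(\one_{\{\theta>1/k\}}\cG_Wf_0\big).
\end{equation}

The last term equals $\int f_0\,\Gamma_r$, where
\[
\Gamma_r=\cG_W^*\big[(2r)^{-s}e^{-t}\one_{\{\delta<2r,\ \theta>1/k\}}\big].
\]
By \eqref{layer}, $\Gamma_r\to0$ pointwise, and $\Gamma_r\le C\psi\le Ckg$ on $\{\theta>1/k\}$. By domination, $\Gamma_r\le Ckg$ everywhere. So this term tends to zero, by \eqref{finite}.

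Finally, $\limsup_{r\to0}N_r(y_k)=\limsup_{r\to0}N_r(w_k)\le C\|\mu_k\|$. Letting $r\to0$ in \eqref{three} gives $\|\mu_k\|\ge ck\|\mu\|$, with $c$ independent of $k$.

\medskip\noindent\textbf{Step 3: $\|\mu_k\|=o(k)$.}
Fix $\eps\in(0,1)$ and let $a=\eps/k$. By \eqref{mass} and \eqref{energy},
\begin{align*}
\|\mu_k\|&\le\lambda_*\int w\psi+\int_{\{\theta>a\}}w^p\psi+k^p\int_{\{\theta\le a\}}h^p\psi\\
&\le\lambda_*\int w\psi+\frac k\eps\int w^p\,\theta\,\psi\,\min(1,a/\theta)+C\eps^{p-1}k\|\mu\| .
\end{align*}
The middle integral tends to zero as $k\to\infty$, by \eqref{finite} and dominated convergence. Hence $\limsup_k\|\mu_k\|/k\le C\eps^{p-1}\|\mu\|$ for every $\eps$. This contradicts Step 2. \qed

\section{Description of the traces. Proof of Theorem \ref{thm:trace}}\label{sec:trace}

By scaling, an admissible $\mu$ concentrated on $E$ satisfies $\|\mu\|\le\Cp(E)^{1/p'}\cE(\mu)^{1/p}$. Since $\sum_j\cE(\mu_j)\le\cE(\sum_j\mu_j)$, H\"older's inequality shows that $\Cp$ is countably subadditive.

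\subsection{The solutions $U_E$. Proof of ii) and iii)}

If $\mu$ is concentrated on $E$ and $\cE(\mu)\le\|\mu\|$, then \eqref{mass} gives $\lambda_*\int u_{\mu/2}\psi\ge(2^{-1}-2^{-p})\|\mu\|$. This is the lower bound in ii).

Conversely, let $\mu$ be admissible and concentrated on $E$. Apply Proposition~\ref{prop:measure} with $v=u_\mu$ and $W=u_\mu^{p-1}$, and call the resulting measure $\mu^\sharp$. Then $\cM\mu^\sharp\le\cM\mu$, so $\mu^\sharp\le\mu$. Since $\cE(\mu^\sharp)\le C\|\mu^\sharp\|$, we get
\[
\lambda_*\int u_\mu\psi=\|\mu^\sharp\|\le C\Cp(E).
\]
This proves ii). Part iii) follows from ii), Theorem~\ref{thm:sigma} and the next lemma.

\begin{lemma}\label{lem:local}
If $F$ is closed, then every $\mu\in\cA(U_F)$ is concentrated on $F$.
\end{lemma}

\begin{proof}
We may assume that $\mu(F)=0$. Let $u_{\mu_n}\uparrow U_F$, with $\mu_n$ increasing and concentrated on $F$. Then $\mu+\mu_n=\mu\vee\mu_n\in\cA(U_F)$, so also $u_{\mu+\mu_n}\uparrow U_F$.

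Take $\Phi=\eta\varphi_1$ as in \eqref{test}, with $\eta\ge0$ vanishing on $F$. The quantity $\int y\,\cL^*\Phi+\int y^p\Phi$ equals $0$ for $y=u_{\mu_n}$, and equals $\int\eta D_s\varphi_1\diff\mu$ for $y=u_{\mu+\mu_n}$. The two sequences have the same limit, by monotone convergence and because $U_F\,\cL^*\Phi$ is integrable. Hence $\mu=0$.
\end{proof}

\subsection{The trace determines the solution}

Fix a solution $u$. Let $g$ and $\theta$ correspond to the potential $V=u^{p-1}$. For $\phi\ge0$ put $P\phi=\cM^*[\phi\psi]/\psi^\star$ on $\Sigma$. Since $\psi-g=\cG^*[Vg]$, we extend $\theta$ to $\Sigma$ by
\[
\theta=1-P[V\theta].
\]
Truncating $V\theta$ and passing to the boundary shows that $0\le\theta\le1$ there. For admissible $\mu$ and $h=\cM\mu$,
\begin{equation}\label{thetamu}
\int_\Sigma\theta\,\psi^\star\diff\mu=\|\mu\|-\int hVg=\lambda_*\int\big(h-\cG_V[Vh]\big)\psi .
\end{equation}

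\begin{lemma}\label{lem:singular}
\begin{enumerate}[\rm i)]
\item The sets $\{\xi\in\Sigma:\theta>a\}$ are quasi-open.
\item $\int_\Sigma\theta\,\psi^\star\diff\Tr u\le\lambda_*\int u\psi$.
\item Every admissible measure concentrated on $\{\theta=0\}$ belongs to $\cA(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By \eqref{weak},
\[
\int(V\theta)^{p'}\psi=\int u^p\theta^{p'}\psi\le C\int_0^1b^{p'-2}\diff b<\infty .
\]
For $\phi\ge0$ the function $P\phi$ is lower semicontinuous, and H\"older's inequality gives $\Cp(\{P\phi>b\})\le b^{-p'}\int\phi^{p'}\psi$. Choose bounded, compactly supported $0\le\phi_n\le V\theta$ with $\|V\theta-\phi_n\|_{L^{p'}(\psi)}\le4^{-n}$. The continuous functions $P\phi_n$ converge uniformly to $1-\theta$ outside the open set
\[
G_m=\bigcup_{n\ge m}\{P[V\theta-\phi_n]>2^{-n}\},
\]
and $\Cp(G_m)\to0$. So $\{\theta>a\}\cup G_m$ is open.

ii) If $\mu\in\cA(u)$, then $V\ge u_\mu^{p-1}$. Lemma~\ref{lem:exist} ii) gives $h-\cG_V[Vh]\le u_\mu\le u$. Now use \eqref{thetamu}.

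iii) The function $e=(u_\mu-u)_+\le h$ satisfies $(\cL+V)e\le0$, so $(\cL+V)(h-e)\ge Vh$. By Lemma~\ref{lem:super}, $e\le h-\cG_V[Vh]$. By \eqref{thetamu}, $e=0$.
\end{proof}

It follows that $\Tr u$ is a generalised datum, with $O_j=\{\theta>1/j,\ t<j\}$.

Next we show that every admissible $\mu\le\Tr u$ belongs to $\cA(u)$. Its restriction to $\{\theta=0\}$ does, by iii). On $\{\theta>0\}$, ii) shows that $\Tr u$ is the limit of an increasing sequence $\mu_n\in\cA(u)$. So the restriction $\mu'$ of $\mu$ to $\{\theta>0\}$ is the increasing limit of $\mu'\wedge\mu_n\in\cA(u)$. Monotone convergence gives $u_{\mu'}\le u$, and Lemma~\ref{lem:min} gives $\mu\in\cA(u)$.

Hence $\Tr u\le\Tr\tilde u$ if and only if $\cA(u)\subset\cA(\tilde u)$. By Theorem~\ref{thm:sigma}, this holds if and only if $u\le\tilde u$.

\subsection{Every generalised datum is attained}

Let $\fm$ be a generalised datum, and let $u=\sup\{u_\mu:\mu\le\fm\text{ admissible}\}$. We show that $\Tr u=\fm$. Every admissible measure concentrated outside $\bigcup_jO_j$ lies below $\fm$. So both measures are infinite on the non-polar subsets of that set, and both vanish on polar sets. It remains to consider one set $O=O_j$.

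\medskip\noindent\textbf{Step 1: $\Tr u\ge\fm$ on $O$.}
Subtract from $\fm|_O$ the supremum of the admissible measures below it, and call the remainder $\fm'$. Then $\fm'$ is singular with respect to every admissible measure.

We use Rainwater's lemma \cite[Lemma 9.4.3]{Ru}. It states that a finite measure which is singular with respect to each member of a weak$^*$ compact convex set of probability measures on a compact space is concentrated on one Borel set that is null for all of them. It extends to bounded families of positive measures by adding a point to the space. Apply it to $\{\mu:\cE(\mu)\le1\}$ on $[0,T]\times\partial\Omega$, for each $T$. It follows that $\fm'$ is concentrated on a polar set, so $\fm'=0$ by (T1).

\medskip\noindent\textbf{Step 2: $\Tr u\le\fm$ on $O$.}
Let $\mu\in\cA(u)$ be concentrated on $O$. Let $G$ be an open set such that $F=\Sigma\setminus(O\cup G)$ is closed. By subadditivity, $u\le\cM[\fm|_O]+U_G+U_F$. Hence
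\[
u_\mu\le\cM[\fm|_O]+\min(U_G,\cM\mu)+\min(U_F,\cM\mu).
\]
Lemmas~\ref{lem:min} and \ref{lem:riesz} give $\mu\le\fm|_O+\mu^{U_G}+\mu^{U_F}$. The last measure is zero, by Lemma~\ref{lem:local}.

Now let $\Cp(G)\to0$. The solutions $u_{\mu^{U_G}}\le\min(U_G,\cM\mu)$ tend to zero in $L^1(\psi)$, by part ii) of the theorem. They also tend to zero in $L^p(\psi)$, by dominated convergence. By \eqref{mass}, $\|\mu^{U_G}\|\to0$. Thus $\mu\le\fm$. \qed

\section{Memory effects when $s=1$ and $p\le2$. Proof of Theorem \ref{thm:memory}}\label{sec:memory}

In this section $s=1$ and $\beta\ge2$. Let $y\ge0$ be locally bounded, with $\cL y+y^p\ge0$. For Lipschitz $\eta(t)$ we have the product rule
\begin{equation}\label{product}
\cL(\eta y)=\eta\,\cL y+c_\alpha\int_0^t\frac{\eta(t)-\eta(t')}{(t-t')^{1+\alpha}}\,y(t')\diff t'.
\end{equation}
Let $\eta\to\one_{\{t>T\}}$. Then $\tilde y=y\one_{\{t>T\}}$ satisfies
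\begin{equation}\label{echo}
\cL\tilde y+\tilde y^p\ge c_\alpha\one_{\{t>T\}}\int_0^T\frac{y(t',x)}{(t-t')^{1+\alpha}}\diff t'.
\end{equation}
So the past acts as a source. A source concentrated near $\partial\Omega$ acts in turn as a boundary datum, as in \cite{CGV}. The next lemma is a quantitative form of this.

\begin{lemma}\label{lem:gain}
There are $c_0,c_1>0$ with the following property. Let $\rho$ be small, $\xi=(t_0,\zeta)\in\Sigma$ with $t_0\ge\ell(\rho)$, and $k=c_1\rho^{-\beta}$. Let $y\ge0$ satisfy one of these conditions:
\begin{enumerate}[\rm (a)]
\item $y\ge u_\mu$, where $\mu$ has density $k$ on $\sB_\rho(\xi)\cap\Sigma$ and vanishes elsewhere;
\item $\cL y+y^p\ge F(\delta)\one_{\sB_\rho(\xi)}$, where $F\ge0$ and $\int_0^{\rho/2}aF(a)\diff a\ge k$.
\end{enumerate}
Then $y\ge c_0\rho^{-\beta}$ on the set where $2\ell(\rho)\le t-t_0\le3\ell(\rho)$, $|x-\zeta|\le\rho$ and $\delta\ge\rho/4$.
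\end{lemma}

\begin{proof}
In case (b), decrease $F$ so that it is bounded, compactly supported in $(0,\rho/2)$, and $\int aF\in[k/2,k]$. Then $y\ge u[f,0]$ with $f=F(\delta)\one_{\sB_\rho(\xi)}$.

In either case, let $H$ be the corresponding linear solution, $\cM\mu$ or $\cG f$. By \eqref{green}, $H\le Ck\le\rho^{-\beta}$ if $c_1$ is small. Lemma~\ref{lem:exist} ii), with the constant potential $W=\rho^{-2}$, gives $y\ge H-\cG_W[WH]$. The right-hand side is $H$ with the factor $e^{-\sigma/\rho^2}$ inserted in its kernel. Restrict to $\rho^2<\sigma<2\rho^2$ and use \eqref{lower} with $\Lambda=0$. This gives the lower bound $ck$.
\end{proof}

\subsection{Blow-up is permanent. Proof of i)}

Suppose that the closure of $\sB_\rho(\xi)\cap\Sigma$ lies in $(t_1,t_2)\times O$. Then the measure $\mu$ in (a) belongs to $\cA(u)$. Indeed, $\cM\mu$ is bounded, and it tends to zero at the boundary away from that closure. By Lemma~\ref{lem:gain}, $u\ge c\delta^{-\beta}$ near every point of $(t_1,t_2)\times O$.

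Fix $T\in(t_1,t_2)$. By \eqref{echo}, near each point of $(T,\infty)\times O$ the function $u\one_{\{t>T\}}$ has a source at least $c\delta^{-\beta}$. Since $\int_0a^{1-\beta}\diff a=\infty$, condition (b) holds there at every small scale. Hence $u\ge c\delta^{-\beta}$ near every point of $(T,\infty)\times O$. \qed

\subsection{A solution with zero trace. Proof of ii)}

Now $2\le\beta\le2/\alpha$. Let $\ell_j=2^{-j}\ell_0$, with $\ell_0$ small, and $\rho_j=\ell_j^{\alpha/2}$.

\medskip\noindent\textbf{Step 1: A Cantor set of times.}
We construct families $\mathcal T_j$ of $n_j$ intervals of length $\ell_j$, starting from $[0,\ell_0]$. At each step we either keep one half of every interval (a \emph{single} step) or keep both halves (a \emph{double} step). Let $E$ be the limiting compact set, and put
\[
M_j=n_j\ell_j\rho_j^{2-\beta}.
\]
Given $L\ge1$, we arrange that
\begin{equation}\label{cantor}
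\sum_{i>j}M_i\ge LM_j\ \text{ for all }j,\qquad\sum_jM_j^{p-1}<\infty,\qquad\sum_jn_j^{1-p}=\infty .
\end{equation}

A double step multiplies $M_j$ by $\gamma=2^{\alpha(\beta-2)/2}\in[1,2)$, and a single step multiplies it by $\gamma/2<1$. Let $P_m=M_0(1-\eps)^m$. Stage $m\ge1$ has two parts.
\begin{itemize}
\item First take single steps, at least $n^{p-1}$ of them, where $n$ is the current number of intervals. Take enough of them to reach $M_j\le P_m$.
\item Then take double steps, until the values of $M_j$ that they produce add up to at least $P_m$. This sum is at most $3P_m$.
\end{itemize}
During stage $m$ we have $M_j\le3P_{m-1}$ and $\sum_{i>j}M_i\ge\sum_{m'>m}P_{m'}$. This gives the first property in \eqref{cantor} if $\eps$ is small. Stage $m$ contributes $O(P_m^{p-1})$ to $\sum M_j^{p-1}$: the runs are geometric if $p<2$, and for $p=2$ the double run is controlled by its sum. Each stage contributes at least $1$ to $\sum n_j^{1-p}$. As $p\le2$, we also have $\sum M_j<\infty$, and so $|E|=0$.

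\medskip\noindent\textbf{Step 2: A non-trivial solution.}
Let $J\in\mathcal T_j$ have left endpoint $t_J$. With $Z_j=\{\rho_{j+1}/2<\delta<\rho_j/2\}$, put
\[
S_J=(t_J+8\ell_j,\,t_J+9\ell_j)\times Z_j,\qquad f_J=C_2\,\rho_j^{-\beta-2}\,\one_{(t_J+5\ell_j,\,t_J+7\ell_j)\times Z_j}.
\]
Choose $C_2$ so that $f_J$ satisfies (b) with $\rho=\rho_j$, $t_0=t_J+6\ell_j$ and any $\zeta$.

Let $f_m$ be the sum of the $f_J$ over all generations $j\ge m$. Then $f_m\le C\delta^{-\beta-2}$. The functions $u[f_m-f_{m'},0]$ are bounded by $K\delta^{-\beta}$ and increase with $m'$. Let $u_m$ be their limit. Then $\cL u_m+u_m^p=f_m$, and $u_m$ decreases with $m$ to a solution $u$ of \eqref{P}.

We claim that $u_m\ge c_0\rho_j^{-\beta}$ on $S_J$ for every $j$ and every $J\in\mathcal T_j$. For $j\ge m$ this is Lemma~\ref{lem:gain}. For $j<m$ we use downward induction. The sets $S_{J'}$ of the strict descendants $J'$ of $J$ are disjoint, and they lie between the times $t_J$ and $T=t_J+5\ell_j$. So \eqref{echo} provides, during $(T,T+2\ell_j)$, a source $F(\delta)$ with
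\[
\int_0^{\rho_j/2}aF(a)\diff a\ge c\,c_0\,\ell_j^{-1-\alpha}\,n_j^{-1}\sum_{i>j}M_i\ge c\,c_0L\,\rho_j^{-\beta}.
\]
We fix $L$ with $c\,c_0L\ge c_1$. Lemma~\ref{lem:gain} then proves the claim. Hence $u\not\equiv0$.

\medskip\noindent\textbf{Step 3: $u_0\in L^1(\psi)$.}
Let
\[
\chi(t)=\sum_jM_j^{p-1}\,\ell_j^\alpha\,\min\big(1,\dist(t,E)/\ell_j\big).
\]
The $j$-th term contributes at most $CM_j^{p-1}\psi$ to $|\cL^*(\chi\psi)|$. So $|\cL^*(\chi\psi)|\le C\psi$. On the support of $f_J$ we have $\chi\le C\rho_j^2$, and hence $\int f_0\chi\psi\le C\sum M_j<\infty$. Testing the equation for $y=u[f_0-f_{m'},0]$ with $\chi\psi$ gives
\[
\int y^p\chi\psi\le C_3\int y\psi+C .
\]
Pointwise, $y\le y^p\chi/(2C_3)+C\min(\delta^{-\beta},\chi^{-\beta/2})$. Since $\int y\psi<\infty$, we can absorb the first term and obtain
\[
\int y\psi\le C+C\int\min(\delta^{-\beta},\chi^{-\beta/2})\,\psi .
\]

The set where $\ell_j\le\dist(t,E)<2\ell_j$ has measure $O(n_j\ell_j)$, and on it $\chi\ge M_j^{p-1}\rho_j^2$.
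\begin{itemize}
\item If $\beta>2$, the integral in $x$ is at most $C\chi^{1-\beta/2}$. This set therefore contributes $O(M_j^{p-1})$.
\item If $\beta=2$, the integral in $x$ is at most $C\log(2+1/\chi)\le C(1+j)$, because $M_j\ge\ell_j$. The total contribution is at most $C\sum_j|\{\dist(\cdot,E)<2\ell_j\}|\le C\sum_jM_j$.
\end{itemize}
So $\int y\psi$ is bounded independently of $m'$. Thus $u\le u_0\in L^1(\psi)$.

\medskip\noindent\textbf{Step 4: There is no moderate minorant.}
Let $w\le u$ be a moderate solution. By Lemmas~\ref{lem:super} and \ref{lem:riesz}, $w^p\in L^1(\psi)$ and $w+\cG[w^p]=\cM\mu$ for some $\mu$. We show that $\mu=0$.

Let $\eta(t)\ge0$ be Lipschitz, with compact support disjoint from $E$. Then $\eta f_m=0$ for some $m$. By \eqref{product}, $y=u[f_m-f_{m'},0]$ satisfies $\cL(\eta y)\le\tilde f$, where
\[
\tilde f=C\int_0^t\min(1,t-t')\,(t-t')^{-1-\alpha}u_0(t')\diff t'\in L^1(\psi).
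\]
By Lemma~\ref{lem:basic}, $\eta y\le\cG\tilde f$, and hence $\eta w\le\cG\tilde f$. So $N_r(\eta\,\cM\mu)\to0$. By \eqref{Mlower}, $\mu$ is concentrated on $E\times\partial\Omega$.

Let $Y_j$ be the union of the boxes $\sD_I$ of one size $r_I\asymp\rho_j$ for which $\sB_I$ meets $E\times\partial\Omega$. Then $|Y_j|\le Cn_j\ell_j\rho_j$, and the sets $Y_j$ have bounded overlap. By \eqref{Mlower}, Lemma~\ref{lem:basic} ii) and H\"older's inequality, as $j\to\infty$,
\[
\mu(\Sigma)\le\frac C{\rho_j}\int_{Y_j}w+o(1)\le C\big(n_j\rho_j^{2/\alpha-\beta}\big)^{1/p'}\Big(\int_{Y_j}w^p\psi\Big)^{1/p}+o(1).
\]
If $\mu\ne0$, then $\int_{Y_j}w^p\psi\ge c\,n_j^{1-p}$ for large $j$, because $\beta\le2/\alpha$. Summing over $j$ contradicts \eqref{cantor}. So $\mu=0$ and $w=0$. \qed

\appendix
\section{Heat kernel estimates}\label{app}

We have $\pi_\sigma(\tau)=\sigma^{-1/\alpha}\pi_1(\sigma^{-1/\alpha}\tau)$. The density $\pi_1$ is continuous and positive on $(0,\infty)$, and $\pi_1(\tau)\le C(1+\tau)^{-1-\alpha}$.

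The sharp estimates of \cite{Zh} for $s=1$, and of \cite{CKS} for $s<1$, give for $\sigma=r^{2s}\le1$
\begin{equation}\label{upper}
\bS(\sigma,x,y)\le C\Big(1\wedge\frac{\delta(x)}r\Big)^s\Big(1\wedge\frac{\delta(y)}r\Big)^sr^{-d}\Big(1+\frac{|x-y|}r\Big)^{-d-2s-\kappa}.
\end{equation}
For $\sigma\ge1$ they give $\bS\le Ce^{-\lambda_1\sigma}\delta(x)^s\delta(y)^s$. The quotient $\bS(\sigma,x,\cdot)/\delta^s$ is continuous up to the boundary \cite{CGV1}. The standard Green function bounds (see \cite{AGV}) give
\begin{equation}\label{green}
\Ls^{-1}\one_{\{\delta<r\}}\le Cr^s\delta^s\min(1,r/\delta),\qquad\text{and, if $s=1$,}\quad\Ls^{-1}[F(\delta)]\le C\int aF(a)\diff a
\end{equation}
for $F\ge0$ supported near $0$. For $s=1$, bounded boundary densities satisfy the maximum principle, so $\cM\mu\le k$ if $\mu\le k\diff t\diff\zeta$.

\begin{lemma}\label{lem:kernel}
Let $\bS^\Lambda$ be the Dirichlet heat kernel of $\Ls+\Lambda\delta^{-2s}$. For every $L\ge1$, if $\sigma=r^{2s}$, $r\le L$ and $|x-y|\le Lr$, then
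\begin{equation}\label{lower}
\bS^\Lambda(\sigma,x,y)\ge c_L\,r^{-d}\Big(1\wedge\frac{\delta(x)}r\Big)^q\Big(1\wedge\frac{\delta(y)}r\Big)^q .
\end{equation}
This holds with $q=s$ if $\Lambda=0$. For $\Lambda>0$, it holds with some $q\in(s,2s)$ if $s<1$, and with every $q>1$ such that $q(q-1)>\Lambda$ if $s=1$.
\end{lemma}

\begin{proof}
The case $\Lambda=0$ is in \cite{Zh,CKS}. The case $s<1$ is the lower half of the two-sided estimate for critical killing in $C^{1,1}$ domains proved in \cite{CKSV}.

Let $s=1$. By the semigroup property we may assume $\delta(y)\ge cr$. On Whitney balls the potential is $O(\delta^{-2})$. The parabolic Harnack inequality, applied along a chain of Whitney cylinders, therefore gives some $N\ge2$ such that
\[
\bS^\Lambda(\sigma',x,y)\ge cr^{-d}(1\wedge\delta(x)/r)^N\qquad\text{for }r^2/2\le\sigma'\le r^2,\ |x-y|\le2Lr .
\]
Let $\chi(\sigma',x)$ be a smooth cut-off at scale $r$. We take it to vanish near the parabolic boundary of this cylinder, and to equal $1$ for $\sigma'=r^2$, $|x-y|\le Lr$. In the region $\{\delta<\eps r\chi\}$, the function $b=(\delta/r)^q\chi^N$ satisfies
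\[
(\partial_\sigma-\Delta+\Lambda\delta^{-2})b\le b\,\delta^{-2}\big(\Lambda-q(q-1)+C\eps\big)\le0
\]
if $\eps$ is small. It vanishes on $\partial\Omega$, and outside this region $b\le C(1\wedge\delta/r)^N$. The maximum principle gives $\bS^\Lambda\ge cr^{-d}b$, which proves \eqref{lower}.
\end{proof}

\end{document}
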